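\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ch}{\mathbf{H}^2_{\C}}
\newcommand{\chb}{\overline{\mathbf{H}}{}^2_{\C}}
\newcommand{\PU}{\mathbf{PU}(2,1)}
\newcommand{\SU}{\mathbf{SU}(2,1)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A rhombus identity and the figure eight knot]
{A rhombus identity and the spherical CR uniformization of the figure
eight knot complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

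\begin{abstract}
We give a short proof of the theorem of Deraux and Falbel that the
figure eight knot complement is the manifold at infinity of a complex
hyperbolic orbifold. The Dirichlet domain comes from one identity
between Hermitian forms, and the topology at infinity from one winding
number. All calculations are done by hand.
\end{abstract}

\maketitle

\section{Introduction}

The $3$-sphere is the ideal boundary of the complex hyperbolic plane
$\ch$, so discrete subgroups of $\PU$ are a source of geometric
structures on $3$-manifolds. When such a group acts freely on its
domain of discontinuity in $S^3$, the quotient is said to have a
\emph{spherical CR uniformization}. It is not known which real
hyperbolic manifolds arise in this way. The first examples are due to
Schwartz~\cite{Sch1,Sch2}.

We are concerned here with the figure eight knot complement $M$. Its
fundamental group is
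\begin{equation}\label{eq:knotgroup}
\pi_1(M)=\langle\, g_1,g_2,g_3\mid g_1g_2=g_2g_3,\
g_2=g_3g_1^{-1}g_3^{-1}g_1\,\rangle .
\end{equation}
One of the boundary unipotent representations found by
Falbel~\cite{Fal}, called $\rho_2$ in~\cite{DF}, sends $g_1$ and $g_3$
to
$$
G_1=\begin{pmatrix}1&1&-\tau\\0&1&-1\\0&0&1\end{pmatrix},\qquad
G_3=\begin{pmatrix}1&0&0\\-1&1&0\\-\bar\tau&1&1\end{pmatrix},\qquad
\tau=\frac{1+i\sqrt7}{2}.
$$
Let $\Gamma\subset\PU$ be the group they generate. It is discrete,
because the entries lie in $\Z[\tau]$. Our purpose is to give a simple
proof of the main result of~\cite{DF}.

\begin{thm}[Deraux--Falbel]\label{thm:main}
Let $\Omega\subset S^3$ be the domain of discontinuity of $\Gamma$. Then
$\Omega\neq\emptyset$, the group $\Gamma$ acts freely on $\Omega$, and
$\Gamma\backslash\Omega$ is homeomorphic to $M$.
\end{thm}

Deraux and Falbel determine a Dirichlet domain, apply the Poincar\'e
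polyhedron theorem, and construct a meridian disk for the solid torus
that the domain cuts out at infinity. The first and last steps use
Gr\"obner bases. Deraux~\cite{Der} gave another computer-assisted
treatment, based on a Ford domain. Parker, Wang and Xie~\cite{PWX}
determined the Dirichlet domain for the $(3,3,n)$ triangle groups, which
include this example, but did not identify the manifolds at infinity.
Acosta~\cite{Aco} recovered the uniformization as one member of a family
of Dehn fillings, by deforming the Ford domain of Parker and
Will~\cite{PW}. These works all rest on a study of bisector
intersections and on the Poincar\'e theorem.

We need neither the general theory of bisectors nor the Poincar\'e
theorem. We index an orbit of $\Gamma$ by the vertices $v$ of a tiling
by triangles. A point $z$ of the closed ball then defines a function
$v\mapsto f_v$ that measures its distance to the orbit points. For two
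adjacent triangles $abc$ and $abd$, we show that
$$
f_c+f_d\geq f_a+f_b,
$$
by writing the difference as a sum of two visibly nonnegative terms
(section~\ref{sec:group}). This convexity makes local minima of $f$
global, which gives the Dirichlet domain, the set $\Omega$ and the
freeness of the action (section~\ref{sec:dirichlet}). In place of a
meridian disk we use a real-linear function that has no zero on the
domain at infinity. Its winding number shows that this domain is a solid
torus and finds the meridian (section~\ref{sec:infinity}). The two
tetrahedra of $M$ can then be read off (section~\ref{sec:manifold}).

Several ingredients are borrowed. The Dirichlet domain, the shape of its
faces, their projection to a plane and the final polyhedron all appear
in~\cite{DF}, and Lemma~\ref{lem:local} is a form of the intersection
pattern established in~\cite{DF,PWX}. We prove all of these afresh. The
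passage from local to global minima is a peak reduction argument in the
sense of Whitehead~\cite{Whi}, and resembles Bowditch's study of Markoff
maps~\cite{Bow}. Collapsing bigons is a device of Thurston~\cite{Thu}.
The winding function is suggested by the relation between $M$ and the
unit tangent bundle of the $(3,3,4)$ orbifold, for which
see~\cite{Deh,FGW,MX}.

\section{Basic facts}

\subsection{The complex hyperbolic plane}
We use the Hermitian form
$\langle Z,Z'\rangle=Z_1\overline{Z_3'}+Z_2\overline{Z_2'}+Z_3\overline{Z_1'}$
on $\C^3$. The negative lines form $\ch$, the null lines form $S^3$, and
$\chb=\ch\cup S^3$. A negative vector is not orthogonal to any point of
$\chb$. If $\langle r,r\rangle=-1$, then for a fixed negative $Z$ the
number $|\langle Z,r\rangle|$ is an increasing function of the distance
from $[Z]$ to $[r]$.

The limit set of a discrete group is the set of accumulation points in
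$S^3$ of any orbit in $\ch$. It contains the fixed points of parabolic
elements. Its complement in $S^3$ is the domain of discontinuity, on
which the group acts properly. See~\cite{CG,Gol} for these facts.

\subsection{Three-manifolds}
The subsets of $3$-manifolds that we consider are semi-analytic, hence
tame: they are subcomplexes of a triangulation~\cite{Loj}. The next
lemma is a standard consequence of the loop theorem and of the fact that
every tame sphere in $S^1\times\R^2$ bounds a ball (see~\cite{Hat}).

\begin{lem}\label{lem:solid}
Let $W\subset S^1\times\R^2$ be a compact tame $3$-manifold bounded by a
torus. If the map $H_1(\partial W)\to H_1(S^1\times\R^2)$ is nonzero,
then $W$ is a solid torus, and its meridian generates the kernel of that
map.
\end{lem}

\begin{proof}
The torus is not $\pi_1$-injective, so it has a compressing disk.
Surgery along this disk gives a sphere, which bounds a ball. If the disk
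were outside $W$, the ball would contain $W$, contrary to the
hypothesis. So the disk is in $W$ and cuts it into a ball. The meridian
is a primitive element of the kernel, which has rank one.
\end{proof}

In the last step we also use that $M$ has a complete hyperbolic metric
of finite volume~\cite{Ril}, and that complete hyperbolic $3$-manifolds
of finite volume with isomorphic fundamental groups are isometric
(Mostow--Prasad rigidity~\cite{Pra}).

\section{The group $\Gamma$ and a tiling}\label{sec:group}

Throughout the paper we write
$$
\omega=\frac{3+i\sqrt7}{4},\qquad \mu=\frac{5+i\sqrt7}{6},\qquad
\zeta=e^{i\pi/4}.
$$
These numbers satisfy
\begin{equation}\label{eq:constants}
|\omega|=1,\qquad |\mu|^2=\tfrac89,\qquad 1+\mu=2\omega\bar\mu,\qquad
\mu+\omega\bar\mu=1+\omega .
\end{equation}

\subsection{The tiling}
The matrices $G_1,G_3$ lie in $\SU$. Setting
$G_2=G_3G_1^{-1}G_3^{-1}G_1$, we find
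$$
G_2=\begin{pmatrix}2&1+\bar\tau&-1\\-1-\tau&-1&0\\-1&0&0\end{pmatrix},
\qquad
G_1G_2=G_2G_3=\begin{pmatrix}1&\bar\tau&-1\\-\tau&-1&0\\-1&0&0\end{pmatrix}.
$$
Thus $G_1$ and $G_2$ generate $\Gamma$. The traces of $G_2$, $G_1G_2$
and $G_1G_2^2$ are $1$, $0$ and $0$. An element of $\SU$ with trace $t$
has characteristic polynomial $X^3-tX^2+\bar tX-1$, so
$$
G_2^4=(G_1G_2)^3=(G_1G_2^2)^3=I .
$$

Let $\T$ be the regular tiling of the real hyperbolic plane with eight
triangles around each vertex. Color the triangles alternately black and
white. Fix a vertex $*$, and number its neighbors cyclically by
$k\in\Z/8$ so that the triangle $T_k=(*,k,k+1)$ is black for even $k$.

Let $\Delta$ be the group of symmetries of $\T$ that preserve the
orientation and the colors. It is transitive on vertices, on edges, and
on triangles of a given color with a marked vertex. The stabilizer of an
edge is trivial, and that of $*$ is generated by the rotation
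$\delta_2\colon k\mapsto k+2$. Let $\delta_1\in\Delta$ be the element
with
\begin{equation}\label{eq:delta1}
\delta_1\colon\ (*,3,4,5)\longmapsto(1,2,*,0).
\end{equation}
Then $\delta_1\delta_2$ and $\delta_1\delta_2^2$ are rotations of $T_1$
and $T_0$, and the usual presentation of the $(3,3,4)$ triangle group
reads
$$
\Delta=\langle\,\delta_1,\delta_2\mid
\delta_2^4,\ (\delta_1\delta_2)^3,\ (\delta_1\delta_2^2)^3\,\rangle .
$$
So $\delta_j\mapsto G_j$ defines a homomorphism
$\rho\colon\Delta\to\SU$, whose projective image is $\Gamma$.

The vector $r_*=(1,-\omega,-1)$ is fixed by $G_2$. We may therefore
attach a vector $r_v$ to each vertex $v$ of $\T$ by the rule
$r_{\delta(*)}=\rho(\delta)r_*$. From $r_1=G_1r_*$, $r_2=G_1G_2r_1$ and
$r_2=G_2r_0$ we get
$$
r_0=(\omega,\,1-2\omega,\,-2),\qquad r_1=(\omega,\,1-\omega,\,-1),\qquad
r_2=(1,\,1-\omega,\,-\omega),
$$
and hence
\begin{equation}\label{eq:base}
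\langle r_*,r_*\rangle=-1,\qquad \langle r_*,r_1\rangle=-\tfrac32,\qquad
r_*+r_1=\bar\mu r_0+\mu r_2 .
\end{equation}

\subsection{The rhombus identity}
For $Z\in\C^3$ and a vertex $v$, put
$$
x_v=\langle Z,r_v\rangle,\qquad f_v=|x_v|^2 .
$$
The point $z=[Z]$ determines these numbers up to a common factor. Given
an edge $ab$ of $\T$, we write $abc$ for the black triangle and $abd$
for the white triangle that contain it.

\begin{prop}\label{prop:rhombus}
For every edge $ab$ and for $e\in\{c,d\}$, the forms $x_a,x_b,x_e$ are
coordinates on $\C^3$, and
\begin{gather}
x_a+x_b=\mu x_c+\bar\mu x_d,\label{eq:linear}\\
\langle Z,Z\rangle=2(f_a+f_b+f_e)-\tfrac34\,|x_a+x_b+x_e|^2,\label{eq:form}\\
f_c+f_d-f_a-f_b=\tfrac23\,|\omega x_c-x_d|^2-\tfrac12\langle Z,Z\rangle .
\label{eq:rhombus}
\end{gather}
In particular $f_c+f_d\geq f_a+f_b$ on $\chb$.
\end{prop}

\begin{proof}
Since $\Delta$ is transitive on edges, \eqref{eq:base}
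gives~\eqref{eq:linear}. It also shows that $r_a,r_b,r_e$ have Gram
matrix $\frac12I-\frac32J$, where $J$ is the matrix of ones. The inverse
of this matrix is $2I-\frac34J$, which gives~\eqref{eq:form}. Finally
$x_a+x_b+x_c=\bar\mu(2\omega x_c+x_d)$ by~\eqref{eq:linear}
and~\eqref{eq:constants}, so
$$
\tfrac34|x_a+x_b+x_c|^2=\tfrac23|2\omega x_c+x_d|^2
=4f_c+2f_d-\tfrac43|\omega x_c-x_d|^2 .
$$
Substituting in~\eqref{eq:form} with $e=c$ yields~\eqref{eq:rhombus}.
\end{proof}

\subsection{Ball coordinates}\label{sec:ball}
Unless we say otherwise, points of $\chb$ are normalized by $x_*=1$. Let
$(\mu_k,\omega_k)$ be $(\mu,\omega)$ for even $k$, and
$(\bar\mu,\bar\omega)$ for odd $k$. For the edge joining $*$ to $k$,
relation~\eqref{eq:linear} becomes
\begin{equation}\label{eq:rec}
1+x_k=\mu_kx_{k+1}+\bar\mu_kx_{k-1}.
\end{equation}
So $\ell_k=\frac32-x_k$ satisfies
$\ell_k=\mu_k\ell_{k+1}+\bar\mu_k\ell_{k-1}$. Define $\alpha_k>0$ by
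$\alpha_k^2=(5-(-1)^k\sqrt7)/8$. Then
$$
\alpha_0^2+\alpha_1^2=\tfrac54,\qquad \alpha_0\alpha_1=\tfrac{3\sqrt2}{8},
\qquad \alpha_k=2\re(\mu_k\zeta)\,\alpha_{k+1}.
$$
By the last identity, $\alpha_k\zeta^k$ and $\alpha_{k+1}\zeta^{-k}$ are
two independent solutions of the recurrence. Hence there are affine
coordinates $(u,w)\in\C^2$ such that
\begin{equation}\label{eq:uw}
\ell_k=\alpha_k\zeta^ku+\alpha_{k+1}\zeta^{-k}w .
\end{equation}
Formula~\eqref{eq:form} for the triangle $T_0$ gives
$$
\langle Z,Z\rangle=-1+\tfrac54\left(|\ell_0|^2+|\ell_1|^2\right)
-\tfrac32\re(\ell_0\bar\ell_1)=-1+|u|^2+|w|^2 ,
$$
so $\chb$ is the closed unit ball. On it we have
\begin{equation}\label{eq:ball}
x_k+x_{k+4}=3,\qquad |\ell_k|^2\leq\tfrac54,\qquad G_2(u,w)=(-iu,iw),
\end{equation}
the last because $x_k\circ G_2=x_{k-2}$.

\begin{lem}\label{lem:circles}
Let $K_\pm\subset S^3$ be the circle $w=\pm\bar u$. At a point of $K_-$,
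we have $f_k>f_*$ for all $k$. At a point of $K_+$, we have $f_k<f_*$
for some $k$.
\end{lem}

\begin{proof}
Write $u=e^{i\theta}/\sqrt2$. On $K_\pm$,
$$
\re\ell_k=\frac{\alpha_k\pm\alpha_{k+1}}{\sqrt2}\,
\cos\Bigl(\theta+\frac{k\pi}{4}\Bigr),\qquad
\frac{(\alpha_k\pm\alpha_{k+1})^2}{2}=\frac{5\pm3\sqrt2}{8}.
$$
On $K_-$ this gives $\re\ell_k<\frac12$, so $|x_k|>1$. On $K_+$ some $k$
has $\re\ell_k>\cos\frac\pi8>\frac56$, and then
$f_k=\frac94-3\re\ell_k+|\ell_k|^2<\frac94-\frac52+\frac54=1$.
\end{proof}

\section{The Dirichlet domain}\label{sec:dirichlet}

\subsection{Corners}
The \emph{corner at $e$} of a triangle $abe$ of $\T$ is the point with
$(x_a:x_b:x_e)=(1:1:\omega)$ if the triangle is black, and
$(1:1:\bar\omega)$ if it is white. Corners lie on $S^3$
by~\eqref{eq:form}. The three corners of a triangle are not collinear,
since $\omega\neq1,-2$.

\begin{lem}\label{lem:corners}
Let $ab$ be an edge.
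\begin{enumerate}
\item The corner of $abc$ at $b$ is the corner of $abd$ at $a$, and
likewise with $a$ and $b$ exchanged. These two points span the line
$x_d=\omega x_c$.
\item They are the only points of $\chb$ where
$\max(f_c,f_d)\leq\min(f_a,f_b)$.
\item Every corner lies in the limit set of $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
If $(x_a,x_b,x_c)=(1,\omega,1)$, then $x_d=\omega$ by~\eqref{eq:linear}
and~\eqref{eq:constants}. This proves~(1).

Under the inequality in~(2), identity~\eqref{eq:rhombus} forces
$f_a=f_b=f_c=f_d$ and $x_d=\omega x_c$. Scale so that $x_c=1$. Then
$x_a$ and $x_b$ are unit complex numbers with sum $1+\omega$, so
$\{x_a,x_b\}=\{1,\omega\}$.

The fixed point $[1,0,0]$ of the parabolic element $G_1$ has
$(x_*:x_1:x_2)=(1:1:\bar\omega)$, so it is a corner of the white
triangle $T_1$. By~(1) every corner is a corner of a white triangle,
hence is in the orbit of this point.
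\end{proof}

Let $p_k$ be the corner of $T_k$ at $*$. By
Lemma~\ref{lem:corners}(1), the corners of $T_k$ at $k$ and at $k+1$ are
$p_{k-1}$ and $p_{k+1}$. At the point $p_k$ we thus have
\begin{equation}\label{eq:pk}
(x_{k-1},x_k,x_{k+1},x_{k+2})=(1,\bar\omega_k,\bar\omega_k,1),
\end{equation}
and the other four $x_j$ have modulus at least $2$, by~\eqref{eq:ball}.

\subsection{Local minima are global}
Put $\varphi_k=f_k-f_*$. Proposition~\ref{prop:rhombus} shows that, on
$\chb$,
\begin{equation}\label{eq:phi}
\varphi_{k-1}+\varphi_{k+1}\geq\varphi_k,\qquad
\varphi_{k-1}+\varphi_{k+2}\geq0 .
\end{equation}
Here the second inequality is the sum of the first ones for $k$ and
$k+1$.

\begin{lem}\label{lem:local}
Let $z\in\chb$. Let $b,b'$ be distinct, non-adjacent neighbors of a
vertex $a$, with $f_b\leq f_a$ and $f_{b'}\leq f_a$. Then one of the
following holds:
\begin{enumerate}
\item[(i)] $a$, $b$ and $b'$ have a common neighbor $a'$ with
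$f_{a'}<f_a$;
\item[(ii)] $f_b=f_a$, and $z$ is a corner of a triangle that contains
the edge $ab$.
\end{enumerate}
\end{lem}

\begin{proof}
We may take $a=*$. The case $\{b,b'\}=\{k,k+4\}$ cannot occur, since
$x_k+x_{k+4}=3$.

Suppose $\{b,b'\}=\{k-1,k+1\}$. If $\varphi_k<0$, then (i) holds.
Otherwise Lemma~\ref{lem:corners}(2) applies to the edge joining $*$ to
$k$. So $z$ is a corner of both $T_{k-1}$ and $T_k$, and (ii) holds.

Suppose $\{b,b'\}=\{k-1,k+2\}$. Then equality holds in the second
inequality of~\eqref{eq:phi}, hence in the two that add up to it.
By~\eqref{eq:rhombus} and Lemma~\ref{lem:corners}(1), $z$ lies on the
lines $p_{k-1}p_k$ and $p_kp_{k+1}$. These are distinct, so $z=p_k$.
This is a corner of both $T_{k-1}$ and $T_{k+1}$, so (ii) holds.
\end{proof}

For a vertex $a$, let
$$
E_a=\{z\in\chb:\ f_a\leq f_b\text{ for all eight neighbors $b$ of $a$}\},
\qquad U_a=E_a\cap S^3 .
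$$
We write $\dot E_a$ and $\dot U_a$ for these sets with the corners of
the triangles containing $a$ removed. Let $\sigma(z)$ be the set of
vertices at which $v\mapsto f_v$ attains its global minimum.

\begin{prop}\label{prop:min}
If $z\in\dot E_a$, then $\sigma(z)$ is a simplex of $\T$ (a vertex, an
edge or a triangle) that contains $a$.
\end{prop}

\begin{proof}
Let $v$ be a vertex at distance $n\geq2$ from $a$ in the $1$-skeleton of
$\T$. Among the finitely many shortest paths $a=v_0,v_1,\dots,v_n=v$,
choose one that minimizes $\sum f_{v_j}$. We claim that
$$
f_{v_0}\leq f_{v_1}<f_{v_2}<\dots<f_{v_n}.
$$
The first inequality holds because $z\in E_a$. If the claim fails, let
$j\geq1$ be the first index with $f_{v_{j+1}}\leq f_{v_j}$. Since the
path is shortest, Lemma~\ref{lem:local} applies to $v_j$, with
$b=v_{j-1}$ and $b'=v_{j+1}$. Case~(i) contradicts the choice of the
path. In case~(ii) we have $f_{v_{j-1}}=f_{v_j}$, so $j=1$, and $z$ is a
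corner of a triangle containing $a$. This is excluded, and the claim
follows.

Thus $\sigma(z)$ consists of $a$ and some of its neighbors. By
Lemma~\ref{lem:local} again, any two of these neighbors are adjacent.
\end{proof}

\begin{cor}
The homomorphism $\Delta\to\Gamma$ is an isomorphism, and $E_*\cap\ch$
is the Dirichlet domain of $\Gamma$ centered at $[r_*]$.
\end{cor}

\begin{proof}
At $z=[r_v]$, the value of $f$ at each neighbor of $v$ is $\frac94f_v$,
so $\sigma([r_v])=\{v\}$. Hence the points $[r_v]$ are distinct, and
$\Delta$ acts faithfully on them. The second assertion is
Proposition~\ref{prop:min} for $z\in\ch$.
\end{proof}

From now on we identify $\Delta$ with $\Gamma$.

\subsection{The domain of discontinuity}

\begin{prop}\label{prop:omega}
The sets $\dot U_a$ form a locally finite cover of $\Omega$ by
relatively closed subsets. Moreover $\Omega\neq\emptyset$, and $\Gamma$
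acts freely on $\Omega$.
\end{prop}

\begin{proof}
Let $z\in\dot U_a$. Consider the inequalities $f_b<f_{b'}$, where
$b\in\sigma(z)$, and where $b'\notin\sigma(z)$ is adjacent to a vertex
of $\sigma(z)$. There are finitely many of them, so they hold on a
neighborhood $\mathcal N$ of $z$ in $\chb$. Suppose $z'\in\mathcal N$ is
not a corner. Then $z'\in\dot E_b$, where $b$ minimizes $f$ on
$\sigma(z)$ at the point $z'$. By Proposition~\ref{prop:min},
\begin{equation}\label{eq:semi}
\sigma(z')\subset\sigma(z).
\end{equation}
In particular $\mathcal N$ contains at most three orbit points $[r_v]$,
so $z\in\Omega$.

Conversely, let $z\in\Omega$, and let $z_v$ be the point $[r_v]$ in ball
coordinates. Then $f_v=|1-z\cdot\bar z_v|^2/(1-|z_v|^2)$. As
$v\to\infty$, the denominator tends to $0$ by discreteness. The
numerator is bounded away from $0$, because the $z_v$ do not accumulate
at $z$. So $f$ has a minimum at some vertex $a$. As $\Omega$ contains no
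corner, $z\in\dot U_a$. We conclude that the sets
$\dot U_a=U_a\cap\Omega$ cover $\Omega$. The cover is locally finite
by~\eqref{eq:semi}, and $K_-\subset\dot U_*$ by
Lemma~\ref{lem:circles}.

A nontrivial element that fixes $z\in\Omega$ preserves the simplex
$\sigma(z)$, so it is a rotation about a vertex or a rotation of a
triangle. In the first case it is conjugate to a nontrivial power of
$G_2$, which has no fixed point on $S^3$ by~\eqref{eq:ball}. In the
second case it permutes the three coordinates of that triangle
cyclically. Its fixed points are then $(1:\eta:\eta^2)$ with $\eta^3=1$,
and none of these is null, by~\eqref{eq:form}.
\end{proof}

\section{The Dirichlet domain at infinity}\label{sec:infinity}

\subsection{Faces}
Write $U=U_*$ and $\dot U=\dot U_*$. The \emph{faces} and \emph{ridges}
of $U$ are
$$
F_k=\{z\in S^3:\ \varphi_k=0,\ \varphi_{k\pm1}\geq0\},\qquad
R_k=\{z\in S^3:\ \varphi_k=\varphi_{k+1}=0\}.
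$$
On $F_k$, the inequalities~\eqref{eq:phi} give $\varphi_{k\pm2}\geq0$
and $\varphi_{k\pm3}\geq0$, while~\eqref{eq:ball} gives
$\varphi_{k+4}>0$. So $F_k=U\cap\{\varphi_k=0\}$. Similarly
$R_k=F_k\cap F_{k+1}$. By Proposition~\ref{prop:min}, non-consecutive
faces can meet only at the points $p_j$. By~\eqref{eq:pk}, those that
lie on $F_k$ are $p_{k-2},p_{k-1},p_k,p_{k+1}$, and those that lie on
$R_k$ are $p_{k-1},p_k,p_{k+1}$.

\begin{prop}\label{prop:face}
Each ridge is a circle. The face $F_k$ is the union of two closed disks
that meet exactly at $p_{k-1}$ and $p_k$, each bounded by an arc of
$R_{k-1}$ and an arc of $R_k$. One disk is a bigon $B_k$ with vertices
$p_{k-1},p_k$. The other is a quadrilateral $Q_k$ with vertices
$p_{k-2},p_{k-1},p_{k+1},p_k$, in this cyclic order.
\end{prop}

\begin{proof}
Let $ab$ be the edge joining $*$ to $k$, so that $F_k$ is the subset of
$S^3$ where $f_a=f_b\leq\min(f_c,f_d)$. The vector $r_a+r_b$ is
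negative, so in this proof we can normalize by $x_a+x_b=2$. Then
$f_a=f_b$ means that $x_a=1+ih$ and $x_b=1-ih$ with $h$ real. Put
$y=x_c$. By~\eqref{eq:form}, the point lies on $S^3$ if and only if
$$
16h^2=12\re y-5|y|^2-4 .
$$
This is an ellipsoid. Projection to the $y$-plane presents it as the
double of the disk $D=\{|y-\frac65|\leq\frac45\}$ along $\partial D$.

The condition $f_c\geq f_a$ reads $|y|^2\geq1+h^2$, that is,
$|y-\frac27|\geq\frac{4\sqrt2}{7}$. The circle $C$ where equality holds
crosses $\partial D$ at $\omega$ and $\bar\omega$. So the corresponding
ridge is the double of an arc, hence a circle.

The same formulas hold for the triangle $abd$, with $y'=\bar x_d$ in
place of $y$. By~\eqref{eq:linear}, $\mu y'=2-\overline{\mu y}$, so
$y\mapsto y'$ is the reflection in the line $L=\{\re(\mu y)=1\}$. This
line passes through the center of $D$. It is tangent to $C$ at
$1-i/\sqrt7$, which is an interior point of $D$.

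Therefore $F_k$ is the double of the part of $D$ that lies outside $C$
and its mirror image (Figure~\ref{fig:faces}, left). This part consists
of two curvilinear triangles, each symmetric about $L$, which meet at
the point of tangency. Their doubles are two disks. These meet at two
points, which are $p_{k-1}$ and $p_k$ by Lemma~\ref{lem:corners}(2). The
two remaining corners are given by $y=\omega$ and by $y'=\omega$. They
are mirror images, so they belong to the same disk.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=2.3,baseline={(current bounding box.center)}]
\begin{scope}
\clip (1.2,0) circle (0.8);
\fill[gray!30] (1.2,0) circle (0.8);
\filldraw[fill=white] (0.2857,0) circle (0.8081);
\filldraw[fill=white] (1.7143,-0.7559) circle (0.8081);
\end{scope}
\draw (1.2,0) circle (0.8);
\draw[dashed] (0.76,-0.83)--(1.64,0.83) node[right]{$L$};
\fill (0.75,0.6614) circle (0.02) node[above left]{$y=\omega$};
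\fill (2,0) circle (0.02) node[right]{$y'=\omega$};
\fill (1,-0.378) circle (0.02);
\node at (0.97,0.1) {$C$};
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=1.6,baseline={(current bounding box.center)}]
\foreach \s in {0,1,2,3} \draw (\s,0)--(\s,2);
\foreach \s in {0,1,2} \foreach \t in {0,1,2}
  \filldraw[fill=gray!30] (\s,\t) to[bend left=18] (\s+1,\t)
   to[bend left=18] (\s,\t);
\foreach \s in {0,1,2,3} \foreach \t in {0,1,2} {
  \pgfmathtruncatemacro{\lab}{\s+2*\t}
  \node[circle,fill=white,inner sep=0.5pt] at (\s,\t) {\small $p_{\lab}$};}
\foreach \s in {0,1,2} \foreach \t in {0,1} {
  \pgfmathtruncatemacro{\lab}{\s+2*\t+2}
  \node at (\s+0.5,\t+0.5) {$Q_{\lab}$};}
\end{tikzpicture}
\caption{Left: the projection of a face (shaded). Right: part of the
grid on $\partial U$, with the bigons shaded.}\label{fig:faces}
\end{figure}

The corners divide $R_k$ into three arcs, and
Proposition~\ref{prop:face} tells us which disks meet along each of
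them:
$$
p_{k-1}p_k:\ B_k,\ Q_{k+1};\qquad
p_kp_{k+1}:\ Q_k,\ B_{k+1};\qquad
p_{k-1}p_{k+1}:\ Q_k,\ Q_{k+1}.
$$
This pattern is a square grid. Label the point $(s,t)\in\Z^2$ by
$p_{s+2t}$, let $Q_k$ be the unit square with lower left vertex
$p_{k-2}$, and widen each horizontal edge into a bigon
(Figure~\ref{fig:faces}, right). Then $\bigcup F_k$ is the quotient of
this plane by the lattice $\{s+2t\equiv0 \bmod 8\}$, so it is a torus.
The map $G_2$ acts on the grid as the translation by $(0,1)$.

The complement of this torus in $S^3$ has two components. It is also the
disjoint union of the open sets $\{\min\varphi_k>0\}$ and
$\{\min\varphi_k<0\}$, which are nonempty by Lemma~\ref{lem:circles}.
Hence $U$ is a compact $3$-manifold with $\partial U=\bigcup F_k$.

\subsection{The meridian}
Consider the function
$$
Y=\sum_{j\in\Z/8}\zeta^{-j}\im x_j=2i(\alpha_0+\alpha_1)(u-\bar w),
$$
where the second expression comes from~\eqref{eq:uw}. Its zero set in
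$S^3$ is $K_+$, so it does not vanish on $U$.

\begin{lem}\label{lem:winding}
The argument of $Y$ changes by $3\pi/4$ along each of the arcs of $R_k$
from $p_{k-1}$ to $p_k$ and from $p_k$ to $p_{k+1}$. It changes by
$-\pi/2$ along the third arc, from $p_{k-1}$ to $p_{k+1}$.
\end{lem}

\begin{proof}
Recall that $\im x_{j+4}=-\im x_j$. By~\eqref{eq:pk},
$Y(p_k)=2(\zeta^{-k}+\zeta^{-k-1})\im\bar\omega_k$, so
\begin{equation}\label{eq:step}
Y(p_{k+1})=e^{3\pi i/4}\,Y(p_k).
\end{equation}
The rescaled function $Y_k=\frac12e^{i\pi/8}\zeta^kY$ satisfies
\begin{align*}
\re Y_k&=\cos\tfrac\pi8\,\im(x_k+x_{k+1})+\cos\tfrac{3\pi}8\,\im(x_{k-1}+x_{k+2}),\\
\im Y_k&=\sin\tfrac\pi8\,\im(x_k-x_{k+1})+\sin\tfrac{3\pi}8\,\im(x_{k-1}-x_{k+2}).
\end{align*}
Subtracting the relations~\eqref{eq:rec} for $k$ and $k+1$, and
using~\eqref{eq:constants}, we also get
$$
x_{k-1}-x_{k+2}=2\omega_k(x_k-x_{k+1}).
$$

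On $R_k$, write $x_k=e^{i(\psi+\theta)}$ and
$x_{k+1}=e^{i(\psi-\theta)}$ with $|\theta|\leq\pi/2$.
By~\eqref{eq:form} we have $|1+x_k+x_{k+1}|^2=8$, that is,
$4\cos\theta\cos\psi=7-4\cos^2\theta$. Hence $\cos\psi\geq\frac34$, and
both $e^{i\psi}$ and $\omega_k$ have argument less than $\pi/4$ in
absolute value. In the formula
$$
\im Y_k=2\sin\theta\,\Bigl(\sin\tfrac\pi8\,\cos\psi
+2\sin\tfrac{3\pi}8\,\re(\omega_ke^{i\psi})\Bigr),
$$
the bracket is therefore positive. So $Y_k$ is real only where
$\theta=0$. This happens at two points of $R_k$: the corner $p_k$, and
the point $m_k$ with $x_k=x_{k+1}=\omega_k$.

At $m_k$, relation~\eqref{eq:rec} gives
$x_{k-1}=x_{k+2}=(23+(-1)^k3i\sqrt7)/16$. So $Y_k(m_k)$ has the sign of
$\im\omega_k$, whereas $Y_k(p_k)$ has the opposite sign. On each of the
two open arcs of $R_k$ between $p_k$ and $m_k$, the function $Y_k$ stays
in an open half plane. By~\eqref{eq:step}, $p_{k+1}$ and $p_{k-1}$ lie
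on different arcs. The argument thus changes by $\pm3\pi/4$ from $p_k$
to $p_{k\pm1}$, and by a further $\pm\pi/4$ from $p_{k\pm1}$ to $m_k$.
\end{proof}

\begin{prop}\label{prop:meridian}
The quotient $W=\langle G_2\rangle\backslash U$ is a solid torus. In
terms of the grid, its boundary is $\R^2/(2\Z\times\Z)$ and its meridian
is $(2,3)$.
\end{prop}

\begin{proof}
The description of $\partial W$ follows from that of $\partial U$. The
map $G_2$ multiplies both $Y$ and $u+\bar w$ by $-i$. So
$$
(u,w)\longmapsto\bigl(\,(Y/|Y|)^4,\ (u+\bar w)/Y\,\bigr)
$$
identifies $\langle G_2\rangle\backslash(S^3\setminus K_+)$ with
$S^1\times\C$, and this manifold contains $W$. By
Lemma~\ref{lem:winding}, the loop $(s,t)$ of $\partial W$ winds
$(3s-2t)/2$ times around $S^1$. Now apply Lemma~\ref{lem:solid}.
\end{proof}

\section{Identification of the manifold at infinity}\label{sec:manifold}

It remains to show that $N=\Gamma\backslash\Omega$ is homeomorphic to
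$M$. By Proposition~\ref{prop:omega}, $\dot U\to N$ is a quotient map.
If $z$ and $\gamma z$ both lie in $\dot U$, then $\gamma^{-1}(*)$
belongs to $\sigma(z)$, so it is $*$ or a neighbor of $*$. Up to powers
of $G_2$ on either side, $\gamma$ is then the identity or $G_1^{\pm1}$.
Hence $N$ is obtained from $W$ by removing the two vertices and gluing
the two faces by $G_1\colon F_4\to F_1$. From~\eqref{eq:delta1} and the
definition of the corners, we see that $G_1$ maps $B_4$ to $B_1$, and
$Q_4$ to $Q_1$ by
\begin{equation}\label{eq:pairing}
(p_2,p_3,p_5,p_4)\longmapsto(p_2,p_0,p_7,p_1).
\end{equation}

\subsection{Collapsing the bigon}
The simplex $\sigma(z)$ is an edge on the interior of $B_1$, a black
triangle on one side of $B_1$, and a white triangle on the other side.
Edges have trivial stabilizer, and the rotation of a triangle permutes
the three arcs of its ridge cyclically. So $B_1$, with its vertices
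removed, maps to a properly embedded tame strip $\R\times[0,1]$ in $N$.

Such a strip has a neighborhood $\R\times D^2$ in which it is the
product of $\R$ with a segment. Collapsing it to a line therefore does
not change the homeomorphism type of $N$. On $W$, this operation
collapses the two bigons to edges, and leaves a solid torus with the
same meridian.

We may thus assume that $\partial W$ consists of two squares, glued to
each other by~\eqref{eq:pairing}. This gluing identifies all four edges
of $\partial W$ with a single open edge embedded in $N$. These data,
together with the meridian, determine $N$. Indeed, given two such
gluings, we can match their edges, extend over one square, and transport
the extension to the other square. The resulting homeomorphism of tori
preserves meridians, so it extends to the solid tori.

\subsection{Two tetrahedra}
Consider the infinite chain of tetrahedra $[n,n+1,n+2,n+3]$, $n\in\Z$,
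in which consecutive tetrahedra are glued along their common face. It is
a solid cylinder, bounded by the triangles $[n,n+1,n+3]$ and
$[n,n+2,n+3]$. If we erase the edges $[n,n+1]$, the boundary is tiled by
the squares
$$
(n,\ n+3,\ n+1,\ n-2).
$$
This is the square grid on $\R^2/\Z(2,3)$, with the vertex $(s,t)$
labeled $3s-2t$. The shift $n\mapsto n-2$ is the translation by $(0,1)$.
The quotient of the chain by this shift is therefore a solid torus with
boundary $\R^2/(2\Z\times\Z)$ and meridian $(2,3)$. By
Proposition~\ref{prop:meridian}, we may take it as a model for $W$.

The vertex $p_k$ corresponds to the labels $n\equiv3k \bmod 8$, so the
gluing~\eqref{eq:pairing} becomes
$$
(6,9,7,4)\longmapsto(6,8,5,3).
$$
Restoring the diagonals splits it into $679\to658$ and $467\to365$, and
the latter is a shift of $689\to587$. We conclude that $N$ is obtained
from the bipyramid $[5678]\cup[6789]$, with its vertices removed, by the
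face pairings
$$
g_1\colon679\to658,\qquad g_2\colon789\to567,\qquad g_3\colon689\to587 .
$$

This is Thurston's decomposition of $M$ into two tetrahedra~\cite{Thu},
as we can confirm without a picture. The nine edges form two cycles:
\begin{gather*}
67\xrightarrow{\,g_1\,}65\xrightarrow{g_2^{-1}}87
\xrightarrow{g_3^{-1}}89\xrightarrow{\,g_2\,}67,\\
69\xrightarrow{\,g_1\,}68\xrightarrow{\,g_3\,}58
\xrightarrow{g_1^{-1}}79\xrightarrow{\,g_2\,}57\xrightarrow{g_3^{-1}}69 .
\end{gather*}
The corresponding relations are $g_1g_2=g_2g_3$ and
$g_2=g_3g_1^{-1}g_3^{-1}g_1$, so $\pi_1(N)$ is the
group~\eqref{eq:knotgroup}. The edges $67$, $68$ and $78$ belong to both
tetrahedra, so each cycle contains six dihedral angles. Realize both
tetrahedra as regular ideal tetrahedra in real hyperbolic space. The
angles around each edge add up to $2\pi$, and symmetric horospherical
sections at the vertices match across the faces. Hence $N$ has a
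complete hyperbolic metric of finite volume. By Mostow--Prasad rigidity,
$N$ is homeomorphic to $M$. Together with
Proposition~\ref{prop:omega}, this proves Theorem~\ref{thm:main}.
\qed

\begin{rmk}
The pairings $g_1,g_2,g_3$ are induced by $G_1$, $G_2$ and
$G_2^{-1}G_1G_2=G_3$. So the holonomy of the uniformization is the
representation $\rho_2$ we started from.
\end{rmk}

\end{document}
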